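\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\de}{\Delta}
\newcommand{\la}{\Lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\impl}{\Upsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mh}{\hat M}
\newcommand{\Jh}{\hat J}
\newcommand{\Jt}{\tilde J}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cst}{C$^*$}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
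\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{result}[definition]{Result}

\begin{document}

\begin{center}
{\Huge\bf An Effros--Hahn theorem for locally compact quantum groups\par}

\bigskip\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

We show that every covariant representation of a locally compact quantum group action on a separable \cst-algebra weakly contains a covariant representation that is concentrated on a single orbit. For amenable actions on nuclear \cst-algebras we prove that every primitive ideal of the crossed product is the kernel of such a representation. The same holds for arbitrary coactions of locally compact groups on arbitrary separable \cst-algebras.

\bigskip

\section*{Introduction}

Let a second countable locally compact group $G$ act on a separable \cst-algebra $B$. Mackey's method produces representations of the crossed product one orbit at a time: one chooses an irreducible representation of $B$ and induces from its stabilizer (see \cite{Ma} and \cite{Ta}). If the orbit space is badly behaved, as it is for an irrational rotation, many irreducible representations are missed in this way.

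Effros and Hahn conjectured in 1967 that for amenable transformation groups no primitive ideal is missed (see \cite{EH}). The conjecture was settled, for general $B$, in two steps. Sauvageot attached an induced representation to each covariant representation and showed that for amenable $G$ the former weakly contains the latter (see \cite{Sa}). The opposite weak containment, which needs no amenability, was proved by Gootman and Rosenberg by means of local cross sections (see \cite{GR}). A version for groupoids can be found in \cite{IW}.

\medskip

For the locally compact quantum groups of \cite{KV1} and \cite{KV2}, induction was constructed by Kustermans in \cite{Ku}, and imprimitivity theorems were added by Vaes in \cite{Va2}. Much less is known about how much of the representation theory can be reached from orbits. There is a Clifford theory for compact and discrete quantum groups (see \cite{DKSS}), and there are partial results on quasi-orbits (see \cite{KM}). The classical proofs do not carry over. A quantum group acts neither on the primitive ideal space of $B$ nor on the center of a von Neumann algebra, so there are no stabilizers and no cross sections to work with.

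One notion does survive. If $\be$ is an action of a quantum group $(M,\de)$ on $B$ and $\si$ is a representation of $B$, then $(\io \ot \si)\be$ replaces the direct integral of all translates of $\si$. We say that a representation of the crossed product is \emph{concentrated on the orbit of $\si$} if its restriction to $B$ is quasi-equivalent to $(\io \ot \si)\be$. For a group and an irreducible $\si$, such a representation is induced from the stabilizer of $\ker \si$ (proposition \ref{classical}).

\medskip

Our first main result, theorem \ref{main1}, holds for every continuous action of every second countable locally compact quantum group. Take a representation $\rho$ of the full crossed product and any disintegration $\int^\oplus \pi_x \, d\mu(x)$ of its restriction to $B$. \emph{Then for almost every $x$, the representation $\rho$ weakly contains a representation $\rho_x$ that is concentrated on the orbit of $\pi_x$.} This is the quantum counterpart of the step taken by Gootman and Rosenberg.

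The second one is theorem \ref{main2}. \emph{If $B$ is nuclear and the action is amenable, then every primitive ideal of the crossed product is the kernel of a representation that is concentrated on the orbit of an irreducible representation of $B$.} Here the quantum group need not be regular, unimodular or of Kac type. For a class of quantum groups that contains the duals of all locally compact groups, we reach the same conclusion without any condition on $B$ or on the action. The classical theorem attaches only a primitive ideal of $B$ to a primitive ideal of the crossed product, so the appearance of a single irreducible representation gives extra information even for groups. Orbits of irreducible representations under abelian groups were studied by Kishimoto in \cite{Ki}.

Some hypothesis is needed in the second result, as one sees from free actions of non-amenable groups with an invariant probability measure. We do not know whether amenability of the quantum group alone is enough (see remark \ref{open}).

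\medskip

As in \cite{Ku}, the absence of Radon--Nikodym derivatives is made up for by Vaes' unitary implementation of an action (see \cite{Va1}). We enlarge the von Neumann algebra generated by $B$ by a central, pointwise fixed copy of $L^\infty(\mu)$, and we use the unitary implementation to induce $\rho$ to this larger algebra. The implementation is a product of two modular conjugations. Both weak containments therefore become convergence statements about modular conjugations, and a martingale argument takes the place of the cross sections.

Some of the tools have earlier sources. We describe modular conjugations by real subspaces as in \cite{RvD}. The convergence of modular objects along increasing sequences of algebras goes back to Araki (see \cite{Ar}). The induction in section 4 is a concrete form of the composition of equivariant correspondences in \cite{DD1}. Proposition \ref{expect} is an equivariant form of a theorem of Bannon, Marrakchi and Ozawa (see \cite{BMO}), which builds on ideas of Connes, Haagerup and Pisier and was extended to compact and discrete quantum groups in \cite{DD2}. We prove that proposition in full, but it is only a tool here and we claim no priority for it.

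\medskip

Section 1 contains three lemmas on weights, and section 2 recalls the unitary implementation. In section 3 we fix the data and define orbits. Induction to a larger von Neumann algebra is set up in section 4. The first weak containment is proved in section 5, and the opposite one in sections 6 and 7, under two different conditions. The main results and their consequences are obtained in section 8.

\medskip

We use the following conventions. Hilbert spaces are separable and von Neumann algebras have separable predual. Representations are non-degenerate and non-zero, and ideals are closed and two-sided. The identity map is $\io$, the flip is $\chi$, and $[\,\cdot\,]$ is the closed linear span.

Let $\Theta : S \to R$ be a unital completely positive map between von Neumann algebras, not necessarily normal, and let $N$ be a von Neumann algebra. Then $\io \ot \Theta : N \ot S \to N \ot R$ is the unital completely positive map determined by $(\om \ot \io)(\io \ot \Theta)(z) = \Theta((\om \ot \io)(z))$ for $\om \in N_*$. It is an $N$-bimodule map, and it commutes with normal completely positive maps applied to the first leg.

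\section{Preliminaries on weights and modular conjugations}

Let $\vfi$ be a n.s.f.\ weight on a von Neumann algebra $P$, with GNS-map $\la_\vfi : \cN_\vfi \to H_\vfi$, modular operator $\nabla_\vfi$ and modular conjugation $J_\vfi$. We omit the GNS-representation from the notation. A \emph{core} for $\la_\vfi$ will mean a $\si$-strong$^*$--norm core.

Let $\cR_\vfi$ be the closure of $\{\la_\vfi(b) \mid b = b^* \in \cN_\vfi\}$. This is the real subspace of fixed vectors of $J_\vfi \nabla_\vfi^{1/2}$. We regard $H_\vfi$ as a real Hilbert space. The orthogonal projection onto $\cR_\vfi$ is $p_\vfi = (1 + J_\vfi \nabla_\vfi^{1/2})(1+\nabla_\vfi)^{-1}$, so that
\begin{equation}\label{sign}
d_\vfi := p_\vfi - i\,p_\vfi\, i^{-1} = 2 J_\vfi \nabla_\vfi^{1/2}(1+\nabla_\vfi)^{-1} .
\end{equation}
Thus $d_\vfi$ is an injective self-adjoint contraction of this real Hilbert space, and $J_\vfi\, d_\vfi = |d_\vfi|$ (see \cite{RvD}).

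\begin{lemma}\label{core}
If $\cD$ is a core for $\la_\vfi$, then $\cR_\vfi$ is the closed real linear span of the vectors $\la_\vfi(y^*z + z^*y)$ with $y,z \in \cD$.
\end{lemma}
\begin{proof}
We have $\la_\vfi(y^*z+z^*y) = y^* \la_\vfi(z) + z^* \la_\vfi(y)$. Approximating first $y$ and then $z$, we see that the closed span contains these vectors for all $y,z \in \cN_\vfi$. Let $b = b^* \in \cN_\vfi$ and let $q_n$ be the spectral projection of $|b|$ for $(1/n,\infty)$. Then $q_n \in \cN_\vfi$, and $\la_\vfi(q_n b + b q_n) = 2 q_n \la_\vfi(b)$ converges to $2 \la_\vfi(b)$.
\end{proof}

The next lemma shows that the distance to $\cR_\vfi$ can almost be computed within a ball whose radius does not depend on the modular group.

\begin{lemma}\label{trunc}
Let $\cL \subseteq \cN_\vfi$ be a left ideal of $P$. Consider $a \in \cL$, $b = b^* \in \cL$ and $r > 0$. There is a self-adjoint $b' \in \cL$ such that
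$$\|b'\| \leq r + 2\|a\| \qquad \text{and} \qquad \|\la_\vfi(a-b')\| \leq \|\la_\vfi(a-b)\| + r^{-1}\|a\|\,\|\la_\vfi(b)\| .$$
\end{lemma}
\begin{proof}
Let $q$ be the spectral projection of $|b|$ for $(r,\infty)$. Then $q = g(b)\,b$ for a Borel function $g$ with $|g| \leq r^{-1}$. Hence $q \in \cL$ and $\|\la_\vfi(q)\| \leq r^{-1}\|\la_\vfi(b)\|$. Put $b' = (1-q)b + qa + a^*q$. This is a self-adjoint element of $\cL$ of norm at most $r + 2\|a\|$. The second estimate follows from $a - b' = (1-q)(a-b) - a^*q$.
\end{proof}

\begin{lemma}\label{conv}
Let $\vfi$ and $\vfi_n$ be n.s.f.\ weights on possibly different von Neumann algebras. Let $v_n : H_\vfi \to H_{\vfi_n}$ be complex linear contractions such that for all $\xi \in H_\vfi$,
$$\|v_n \xi\| \to \|\xi\| \qquad \text{and} \qquad \dist(v_n \xi, \cR_{\vfi_n}) \to \dist(\xi,\cR_\vfi) .$$
Then $\|J_{\vfi_n} v_n \xi - v_n J_\vfi \xi\| \to 0$ for all $\xi \in H_\vfi$.
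\end{lemma}
\begin{proof}
Write $p,d,J$ for the objects attached to $\vfi$, and $p_n,d_n,J_n$ for those attached to $\vfi_n$. Fix $\xi$ and put $k_n = p_n v_n p\, \xi$. The hypothesis, applied to $p\,\xi$, gives $\|k_n - v_n p\, \xi\| \to 0$. Since $k_n \in \cR_{\vfi_n}$,
$$\|p_n v_n \xi - k_n\|^2 = \|v_n \xi - k_n\|^2 - \dist(v_n\xi,\cR_{\vfi_n})^2 \ \to \ \|\xi - p\,\xi\|^2 - \dist(\xi,\cR_\vfi)^2 = 0 .$$
So $p_n v_n - v_n p \to 0$ pointwise in norm. By (\ref{sign}) the same holds for $d_n v_n - v_n d$, and by polynomial approximation for $|d_n| v_n - v_n |d|$. Therefore
$$J_n v_n d\,\xi - v_n J d\, \xi = J_n (v_n d - d_n v_n)\xi + (|d_n| v_n - v_n |d|)\xi \ \to \ 0 .$$
The lemma follows because $d$ has dense range.
\end{proof}

\section{Quantum group actions and their unitary implementation}

We fix a von Neumann algebraic quantum group $(M,\de)$ as in \cite{KV2}, acting on the GNS-space $H$ of its left Haar weight. Its reduced \cst-algebra is $A$. The dual is $\Mh$, with left Haar weight $\hat\vfi$, GNS-map $\hat\la$ and modular conjugation $\Jh$. The multiplicative unitaries $W \in M \ot \Mh$ and $V \in \Mh' \ot M$ satisfy $\de(x) = W^*(1 \ot x)W = V(x \ot 1)V^*$. Moreover, $\Jh M \Jh = M$ and
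\begin{equation}\label{antipode}
(\Jh \ot \Jh)\de(x)(\Jh \ot \Jh) = \chi\de(\Jh x \Jh) \qquad \text{for all } x \in M .
\end{equation}
A unitary corepresentation on $K$ is a unitary $U \in M \ot B(K)$ with $(\de \ot \io)(U) = U_{13}U_{23}$.

An action on a von Neumann algebra $R$ is an injective normal unital $^*$-homomorphism $\al : R \to M \ot R$ with $(\io \ot \al)\al = (\de \ot \io)\al$. We use the letter $\al$ for all such actions. An element $x$ is \emph{fixed} if $\al(x) = 1 \ot x$. A unital completely positive map $\Theta$ is \emph{equivariant} if $\al\,\Theta = (\io \ot \Theta)\al$. We need the following facts from \cite{Va1}.

\begin{enumerate}
\item By theorems 2.6 and 2.7 of \cite{Va1}, the crossed product $M \ltimes R = (\al(R) \cup \Mh \ot 1)''$ satisfies
\begin{equation}\label{fixed}
M \ltimes R = \{\, z \in B(H) \ot R \mid (\io \ot \al)(z) = V_{12}\, z_{13} V_{12}^* \,\} .
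\end{equation}

\item The dual action is $\hat\al(z) = \tilde W_{12}\, z_{23} \tilde W_{12}^*$, where the unitary $\tilde W \in \Mh \ot M'$ does not depend on $R$ (proposition 2.2 of \cite{Va1}). The formula $T_0(z) = \al^{-1}\bigl((\hat\vfi \ot \io \ot \io)\hat\al(z)\bigr)$ defines a n.s.f.\ operator valued weight from $M \ltimes R$ to $R$. For $a \in \cN_{\hat\vfi}$ and $x \in R$ we have $T_0(\al(x^*)(a^*a \ot 1)\al(x)) = \hat\vfi(a^*a)\,x^*x$.

\item Let $\theta$ be a faithful normal state on $R$. The dual weight $\theta\, T_0$ has a GNS-construction on $H \ot H_\theta$. Its GNS-map sends $(a \ot 1)\al(x)$ to $\hat\la(a) \ot \la_\theta(x)$, and these elements span a core (section 3 of \cite{Va1}). We denote the corresponding modular conjugation by $\Jt_\theta$.

\item The operator $\impl_\theta = (\Jh \ot J_\theta)\Jt_\theta$ is a unitary corepresentation, and $\al(x) = \impl_\theta^*(1 \ot x)\impl_\theta$ for all $x \in R$ (sections 3 and 4 of \cite{Va1}). Its adjoint is the unitary implementation of $\al$. If $\eta$ is another faithful normal state, the canonical unitary $H_\theta \to H_\eta$ carries $J_\theta$ to $J_\eta$ and $\impl_\theta$ to $\impl_\eta$ (proposition 4.1 of \cite{Va1}).
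\end{enumerate}

We will have to control $J_\theta$ and $\Jt_\theta$ at the same time, so we combine them.

\begin{notation}\rm
Put $R^\flat = (M \ltimes R) \oplus R$, and $T(z \oplus x) = T_0(z) + x$ for positive $z$ and $x$. Let $\cN_T(R)$ be the left ideal of all $y \in R^\flat$ for which $T(y^*y)$ is bounded.

For a faithful normal state $\theta$ on $R$, the weight $\theta\, T$ has GNS-space $H^\flat_\theta = (H \ot H_\theta) \oplus H_\theta$ and modular conjugation $\Jt_\theta \oplus J_\theta$. We write $\la^\flat_\theta$ for its GNS-map and $\cR^\flat_\theta$ for its real subspace. The elements $(a \ot 1)\al(x) \oplus y$, with $a \in \cN_{\hat\vfi}$ and $x,y \in R$, span a subspace $\cD(R)$ of $\cN_T(R)$ that is a core for $\la_\theta^\flat$. For an operator $v : H_\theta \to H_\eta$ we put $v^\flat = (1 \ot v) \oplus v$.
\end{notation}

By lemma \ref{core},
\begin{equation}\label{dense}
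\cR^\flat_\theta \ \text{ is the closure of } \ \{\,\la^\flat_\theta(b) \mid b = b^* \in \cN_T(R)\,\} .
\end{equation}
If $R \subseteq S$ is an equivariant inclusion, then $R^\flat \subseteq S^\flat$, and the map $T$ of $S$ restricts to the one of $R$.

The following fact is well known.

\begin{result}\label{subinv}
A projection $q \in R$ with $\al(q) \leq 1 \ot q$ is fixed.
\end{result}
\begin{proof}
The inequality says that $qH_\theta$ is invariant under $(\om \ot \io)(\impl_\theta^*)$ for all $\om \in M_*$. The closure of the set of these operators is a \cst-algebra by theorem 1.6 of \cite{Wo}. So $q$ commutes with them, and $1 \ot q$ commutes with $\impl_\theta$.
\end{proof}

\section{Fixing the data}

Let $B$ be a non-zero separable \cst-algebra with a continuous action $\be$ of $(M,\de)$. This means that $\be$ is a non-degenerate $^*$-homomorphism from $B$ to the multiplier algebra of $A \ot B$ such that $(\io \ot \be)\be = (\de \ot \io)\be$ and $[\be(B)(A \ot 1)] = A \ot B$. For a representation $\si$ of $B$ we write $\si^\be = (\io \ot \si)\be$.

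A covariant representation $(\pi,U)$ consists of a representation $\pi$ of $B$ and a unitary corepresentation $U$ on the same space such that $\pi^\be(b) = U^*(1 \ot \pi(b))U$ for all $b \in B$. Such pairs correspond bijectively to the representations $\rho$ of the full crossed product, which we denote by $D$ (see \cite{BSV} and section 2.3 of \cite{Va2}). We call $\pi$ the restriction of $\rho$ to $B$.

The algebra $D$ is separable. It has a dense subspace $D_0$ spanned by elements $\om \cdot b$, for $\om \in M_*$ and $b \in B$, such that $\rho(\om \cdot b) = (\om \ot \io)(U)\,\pi(b)$. For every representation $\si$ of $B$ the pair $(\si^\be, W_{12})$ is covariant. We denote the associated representation of $D$ by $\Ind \si$. Its kernel depends only on $\ker\si$. For faithful $\si$ its image is the reduced crossed product.

\begin{definition}
A representation of $D$ is concentrated on the orbit of $\si$ if its restriction to $B$ is quasi-equivalent to $\si^\be$.
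\end{definition}

The following classical argument shows that this notion is strong enough for the Effros--Hahn problem.

\begin{proposition}\label{classical}
Suppose that $M = L^\infty(G)$ for a locally compact group $G$. Let $\si$ be a factor representation of $B$ with kernel $P$. Every representation of $D$ that is concentrated on the orbit of $\si$ is induced from a covariant representation of the stabilizer $G_P$.
\end{proposition}
\begin{proof}
Here $\si^\be = \int_G^\oplus \si \be_g^{-1}\, dg$. Let $I$ be an ideal of $B$. The support projection of $\si^\be(I)$ is central in $\si^\be(B)''$. Since $\si$ is a factor representation, it is multiplication by the indicator function of $\{g \mid I \not\subseteq \be_g(P)\}$. Countably many of these sets separate the points of $G/G_P$, so they generate its Borel structure. Hence $L^\infty(G/G_P)$ lies in the center of $\si^\be(B)''$.

The quasi-equivalence is equivariant. It therefore provides a system of imprimitivity based on $G/G_P$ that commutes with the image of $B$. Now apply the imprimitivity theorem of \cite{Ta}.
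\end{proof}

\begin{remark}\rm
For a quantum group, the commutant of $\Ind\si$ replaces the twisted group von Neumann algebra of the stabilizer. The dual quantum group acts on this commutant, ergodically if $\si$ is irreducible. Through the duality theorem of \cite{DD1} and the Morita theory of \cite{DR}, representations concentrated on the orbit of $\si$ can be described by equivariant correspondences over it. We will not use this description.
\end{remark}

As a last piece of data we fix a representation $\rho$ of $D$ on a Hilbert space $K$, with covariant pair $(\pi,U)$. From now on,
$$R = \pi(B)'' \qquad \text{and} \qquad \al(x) = U^*(1 \ot x)U \quad \text{for } x \in R .$$
Because $\pi^\be(B) \subseteq M \ot R$, this $\al$ is an action on $R$. We also fix a faithful normal state $\theta$ on $R$.

\section{Induction to a larger von Neumann algebra}

In this section we transport $\rho$ to any von Neumann algebra into which $R$ maps equivariantly. Recall that two faithful normal representations of a von Neumann algebra on separable spaces become unitarily equivalent after tensoring with $\ell^2$. So we can realize the infinite multiple of $\rho$ on $H_\theta \ot \ell^2$, with $x \in R$ acting as $x \ot 1$. Let $U^\infty$ be the corresponding corepresentation, let $C$ be complex conjugation on $\ell^2$, and define
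$$c = (\Jh \ot J_\theta \ot C)\; U^\infty \; (\Jt_\theta \ot C) .$$

\begin{definition}
An extension of $R$ is a von Neumann algebra $S$ with an action $\al$, together with an equivariant normal unital $^*$-homomorphism $j : R \to S$. It is faithful if $j$ is injective. In that case we regard $R$ as a subalgebra of $S$.
\end{definition}

\begin{proposition}\label{induce}
The unitary $c$ belongs to $M \ot R \ot B(\ell^2)$. Let $S$ be an extension of $R$ with a faithful normal state $\eta$. Then
\begin{equation}\label{Ueta}
U_\eta = (\Jh \ot J_\eta \ot C)\ (\io \ot j \ot \io)(c)\ (\Jt_\eta \ot C)
\end{equation}
is a unitary corepresentation on $H_\eta \ot \ell^2$, and $U_\eta^*(1 \ot x \ot 1)U_\eta = \al(x) \ot 1$ for all $x \in S$.
\end{proposition}
\begin{proof}
We treat $H_\eta \ot \ell^2$ as a single leg. We write $\impl$ for $\impl_\eta \ot 1$, $\cJ$ for $\Jh \ot J_\eta \ot C$ and $\al$ for $\al \ot \io$. Then $\cJ \impl = \Jt_\eta \ot C$ and $\cJ \impl \cJ = \impl^*$.

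Let $u$ be any unitary in $M \ot S \ot B(\ell^2)$, and put $u' = \cJ u \cJ \in M \ot S' \ot B(\ell^2)$. The unitary $\cJ u (\Jt_\eta \ot C) = u' \impl$ implements $\al$ on $S \ot 1$. It is a corepresentation if and only if
$$(\de \ot \io)(u') = u'_{13}\, \impl_{13}\, u'_{23}\, \impl_{13}^* .$$
Conjugate this equation by $\Jh \ot \cJ$, use (\ref{antipode}) and flip the first two legs. It becomes the cocycle identity
\begin{equation}\label{cocycle}
(\de \ot \io)(u) = u_{23}\,(\io \ot \al)(u) .
\end{equation}

First take $S = R$ and $\eta = \theta$. Both $U^\infty$ and $\impl$ implement $\al$, so $U^\infty \impl^*$ lies in $M \ot R' \ot B(\ell^2)$. Hence $c = \cJ U^\infty \impl^* \cJ$ lies in $M \ot R \ot B(\ell^2)$. It satisfies (\ref{cocycle}) because $U^\infty$ is a corepresentation.

For general $S$, the equivariance of $j$ implies that $(\io \ot j \ot \io)(c)$ satisfies (\ref{cocycle}) as well. The proposition follows.
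\end{proof}

\begin{notation}\rm
The pair $(j\pi \ot 1, U_\eta)$ is a covariant representation of $B$. We denote the associated representation of $D$ by $\rho_S$. By fact (4) of section 2, it does not depend on $\eta$ up to unitary equivalence. Notice that $\rho_R$ is the infinite multiple of $\rho$.
\end{notation}

\begin{result}\label{split}
Let $S$ be an extension of $R$.
\begin{enumerate}
\item If $p$ is a non-zero fixed central projection of $S$, then $p \ot 1$ commutes with $\rho_S$, and the corresponding subrepresentation is $\rho_{Sp}$.
\item The kernel of $j$ is $Rq$ for a fixed central projection $q$ of $R$.
\end{enumerate}
\end{result}
\begin{proof}
The crossed product, the dual weight and the two modular conjugations in (\ref{Ueta}) all split along $S = Sp \oplus S(1-p)$. This gives the first statement.

For the second, write the kernel as $Rq$ with $q$ a central projection. Then $(\io \ot j)\al(q) = \al(j(q)) = 0$, so $\al(q) \leq 1 \ot q$. Now use result \ref{subinv}.
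\end{proof}

The next lemma will give weak containments in both directions.

\begin{lemma}\label{transfer}
Let $S$ and $S_n$ be faithful extensions of $R$, with faithful normal states $\eta$ and $\eta_n$. Let $v_n : H_\eta \to H_{\eta_n}$ be $R$-linear contractions such that $v_n^* v_n \to 1$ strongly and
$$\dist(v_n^\flat \xi, \cR^\flat_{\eta_n}) \to \dist(\xi, \cR^\flat_\eta) \qquad \text{for all } \xi \in H^\flat_\eta .$$
Then $\|\rho_S(d)\| \leq \liminf_n \|\rho_{S_n}(d)\|$ for all $d \in D$.
\end{lemma}
\begin{proof}
By lemma \ref{conv}, the operators $J_{\eta_n} v_n - v_n J_\eta$ and $\Jt_{\eta_n}(1 \ot v_n) - (1 \ot v_n)\Jt_\eta$ tend to $0$ pointwise in norm. Put $w_n = 1 \ot v_n \ot 1$. Since $v_n$ is $R$-linear, $w_n$ intertwines the two copies of $c$. So (\ref{Ueta}) shows that $U_{\eta_n} w_n - w_n U_\eta \to 0$ pointwise in norm. Hence $w_n^* U_{\eta_n} w_n \to U_\eta$ strongly.

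It follows that $(v_n^* \ot 1)\,\rho_{S_n}(d)\,(v_n \ot 1)$ converges weakly to $\rho_S(d)$, first for $d \in D_0$ and then for all $d \in D$. This implies the inequality.
\end{proof}

\section{Weak containment for central extensions}

No condition on the quantum group or on the action is needed in this section.

\begin{proposition}\label{central}
Let $S$ be a faithful extension of $R$. Suppose that $S$ is generated by $R$ and a von Neumann algebra $\cA$ of fixed central elements. Then $\ker \rho \subseteq \ker \rho_S$.
\end{proposition}
\begin{proof}
Choose an increasing sequence of finite dimensional unital $^*$-subalgebras $\cA_n$ that generates $\cA$. Let $S_n$ be the von Neumann algebra generated by $R$ and $\cA_n$. It is a faithful extension of $R$.

If $p_1,\ldots,p_m$ are the minimal projections of $\cA_n$, then $S_n = \bigoplus_i R p_i$. By result \ref{split}(2), each $Rp_i$ is isomorphic as an extension to $R z_i$ for a fixed central projection $z_i$ of $R$. By result \ref{split}(1), $\rho_{S_n}$ is therefore a direct sum of subrepresentations of $\rho_R$. So
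\begin{equation}\label{finite}
\|\rho_{S_n}(d)\| \leq \|\rho(d)\| \qquad \text{for all } d \in D .
\end{equation}

Take a faithful normal state $\eta$ on $S$ and let $\eta_n$ be its restriction to $S_n$. We identify $H_{\eta_n}$ with $[\la_\eta(S_n)]$ and let $v_n$ be the orthogonal projection onto it. Then $v_n$ is $R$-linear and $v_n \to 1$ strongly.

The closed maps $\la^\flat_{\eta_n}$ and $\la^\flat_\eta$ agree on the core $\cD(S_n)$, so the first is a restriction of the second. Hence the spaces $\cR^\flat_{\eta_n}$ increase and are contained in $\cR^\flat_\eta$. By Kaplansky's density theorem, $\bigcup_n \cD(S_n)$ is a core for $\la^\flat_\eta$. Lemma \ref{core} then shows that $\bigcup_n \cR^\flat_{\eta_n}$ is dense in $\cR^\flat_\eta$.

Since $v_n^\flat \xi \to \xi$, we get $\dist(v_n^\flat \xi,\cR^\flat_{\eta_n}) \to \dist(\xi,\cR^\flat_\eta)$ for all $\xi$. The proposition now follows from lemma \ref{transfer} and inequality (\ref{finite}).
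\end{proof}

\section{The amenability condition and its consequences}

We now turn to the opposite inclusion of kernels. Until proposition \ref{expect}, let $S$ be a faithful extension of $R$ and let $\Theta : S \to R$ be an equivariant conditional expectation. We do not assume that $\Theta$ is normal.

\begin{lemma}\label{E}
The map $E = (\io \ot \Theta) \oplus \Theta$ is a conditional expectation from $S^\flat$ onto $R^\flat$. For $y \in \cN_T(S)$ we have $E(y) \in \cN_T(R)$ and $T(E(y)^*E(y)) \leq \Theta(T(y^*y))$.
\end{lemma}
\begin{proof}
Let $z \in M \ltimes S$ and apply $\io \ot \io \ot \Theta$ to the equation in (\ref{fixed}). By equivariance, $(\io \ot \Theta)(z)$ satisfies the same equation, so it lies in $M \ltimes R$. This proves the first claim.

Suppose that $z \geq 0$ and that $T_0(z)$ is bounded. Let $\om \in \Mh_*^+$ with $\om \leq \hat\vfi$. By fact (2) of section 2, the map $(\om \ot \io \ot \io)\hat\al$ is given by a normal completely positive map on the first leg of $B(H) \ot S$. It therefore commutes with $\io \ot \Theta$, and
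$$(\om \ot \io \ot \io)\hat\al\bigl((\io \ot \Theta)(z)\bigr) = (\io \ot \Theta)\bigl((\om \ot \io \ot \io)\hat\al(z)\bigr) \leq (\io \ot \Theta)\al(T_0(z)) = \al\bigl(\Theta(T_0(z))\bigr) .$$
Taking the supremum over $\om$ gives $T_0((\io \ot \Theta)(z)) \leq \Theta(T_0(z))$. Hence $T(E(y^*y)) \leq \Theta(T(y^*y))$. It remains to use $E(y)^*E(y) \leq E(y^*y)$.
\end{proof}

\begin{lemma}\label{states}
Let $a_1,\ldots,a_m \in \cN_T(R)$. There are faithful normal states $\eta_n$ on $S$ such that $\|\eta_n|_R - \theta\| \to 0$ and
$$\dist(\la^\flat_{\eta_n}(a_k), \cR^\flat_{\eta_n}) \ \to \ \dist(\la^\flat_\theta(a_k), \cR^\flat_\theta) \qquad \text{for } k = 1,\ldots,m .$$
\end{lemma}
\begin{proof}
Let $\delta_k$ be the distance on the right and put $\delta = \sum_k \delta_k^2$. Choose $\kappa > 0$ such that $\|a_k\| \leq \kappa$ and $\|T(a_k^*a_k)\| \leq \kappa^2$ for all $k$. Fix $n \geq 1$.

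Let $\cS_n$ be the set of all $s \in S^+$ for which there are self-adjoint elements $b_1,\ldots,b_m \in S^\flat$ with
$$\|b_k\| \leq n + 2\kappa \qquad \text{and} \qquad \sum_k T\bigl((a_k - b_k)^*(a_k - b_k)\bigr) \leq s .$$
This set contains $s_0 = \sum_k T(a_k^*a_k)$, and $\cS_n + S^+ \subseteq \cS_n$. For $\mu \in S_*^+$, the function $y \mapsto \mu(T(y^*y))$ is a supremum of functions $y \mapsto \nu(y^*y)$ with $\nu$ positive and normal. So it is convex and $\si$-weakly lower semi-continuous. Since the $b_k$ range over a $\si$-weakly compact ball, $\cS_n$ is convex and $\si$-weakly closed.

For $s$ and $b_k$ as above, lemma \ref{E} shows that each $E(b_k)$ is a self-adjoint element of $\cN_T(R)$ and that
$$\theta(\Theta(s)) \ \geq \ \sum_k \|\la^\flat_\theta(a_k - E(b_k))\|^2 \ \geq \ \delta .$$
The set $\cC_n = \{\, x - \theta(x)1 \mid x = x^* \in R,\ \|x\| \leq n \,\}$ is convex and $\si$-weakly compact, and $\theta\,\Theta$ vanishes on it. So $\cS_n + \cC_n$ is a $\si$-weakly closed convex set that does not contain $(\delta - \frac1n)1$.

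By the Hahn--Banach theorem, a hermitian normal functional $\eta$ strictly separates this point from $\cS_n + \cC_n$. We choose the sign so that $\eta$ is bounded below on the set. Then $\eta$ is positive because $\cS_n + S^+ \subseteq \cS_n$, and we normalize it to be a state. Taking the infimum over $\cC_n$ we find
$$\eta(s) \ \geq \ \delta - \tfrac1n + n\,\|\eta|_R - \theta\| \qquad \text{for all } s \in \cS_n .$$
The choice $s = s_0$ gives $\|\eta|_R - \theta\| \leq (m\kappa^2 + 1)/n$. Put $\eta_n = (1 - \frac1n)\eta + \frac1n \eta_0$, where $\eta_0$ is a fixed faithful normal state on $S$. Then $\eta_n$ is faithful, $\|\eta_n|_R - \theta\| \to 0$, and
\begin{equation}\label{lower}
\eta_n(s) \geq (1 - \tfrac1n)(\delta - \tfrac1n) \qquad \text{for all } s \in \cS_n .
\end{equation}

Put $\delta_{k,n} = \dist(\la^\flat_{\eta_n}(a_k),\cR^\flat_{\eta_n})$, so that $\delta_{k,n} \leq \|\la^\flat_{\eta_n}(a_k)\| \leq \kappa$. By (\ref{dense}), $\delta_{k,n}$ is the infimum of $\|\la^\flat_{\eta_n}(a_k - b)\|$ over the self-adjoint $b \in \cN_T(S)$ with $\|\la^\flat_{\eta_n}(b)\| \leq 2\kappa$. Lemma \ref{trunc} with $r = n$ therefore gives self-adjoint elements $b_k \in \cN_T(S)$ such that
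$$\|b_k\| \leq n + 2\kappa \qquad \text{and} \qquad \|\la^\flat_{\eta_n}(a_k - b_k)\| \leq \delta_{k,n} + 3\kappa^2/n .$$
The element $\sum_k T((a_k-b_k)^*(a_k-b_k))$ belongs to $\cS_n$. So (\ref{lower}) implies that
\begin{equation}\label{liminf}
\liminf_n \ \sum_k \delta_{k,n}^2 \ \geq \ \sum_k \delta_k^2 .
\end{equation}

On the other hand, for every self-adjoint $b \in \cN_T(R)$,
$$\delta_{k,n}^2 \ \leq \ \eta_n\bigl(T((a_k-b)^*(a_k-b))\bigr) \ \to \ \|\la^\flat_\theta(a_k - b)\|^2 .$$
By (\ref{dense}) this gives $\limsup_n \delta_{k,n} \leq \delta_k$ for each $k$. Together with (\ref{liminf}), it follows that $\delta_{k,n} \to \delta_k$.
\end{proof}

\begin{proposition}\label{expect}
Let $S$ be a faithful extension of $R$ that admits an equivariant conditional expectation onto $R$. Then $\ker \rho_S \subseteq \ker \rho$.
\end{proposition}
\begin{proof}
Choose a sequence $(a_k)$ in $\cD(R)$ such that the vectors $\la^\flat_\theta(a_k)$ are dense in $H^\flat_\theta$. By a diagonal argument there are states $\eta_n$ that satisfy the conclusion of lemma \ref{states} for all $k$ at once.

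Let $\xi_n$ be the vector in the natural cone of $H_\theta$ that represents $\eta_n|_R$. It is cyclic because $\eta_n$ is faithful, and $\|\xi_n - \la_\theta(1)\|^2 \leq \|\eta_n|_R - \theta\|$. Define $R$-linear isometries $v_n : H_\theta \to H_{\eta_n}$ by $v_n(x\,\xi_n) = \la_{\eta_n}(x)$ for $x \in R$. Then $\|v_n \la_\theta(x) - \la_{\eta_n}(x)\| \to 0$ for all $x \in R$. Hence $\|v_n^\flat \la^\flat_\theta(a) - \la^\flat_{\eta_n}(a)\| \to 0$ for all $a \in \cD(R)$.

Consequently $\dist(v_n^\flat \xi,\cR^\flat_{\eta_n}) \to \dist(\xi,\cR^\flat_\theta)$ for $\xi = \la^\flat_\theta(a_k)$, and by density for all $\xi \in H^\flat_\theta$. Apply lemma \ref{transfer} with $(R,\theta)$ in the role of $(S,\eta)$ and $(S,\eta_n)$ in the role of $(S_n,\eta_n)$. We get $\|\rho(d)\| \leq \|\rho_S(d)\|$ for all $d \in D$.
\end{proof}

We use the usual notion of amenability for actions (see \cite{AD} and \cite{DD1}).

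\begin{definition}
The action on $R$ is amenable if there is a unital completely positive map $\Theta_0 : M \ot R \to R$ such that $\Theta_0\, \al = \io$ and $\al\, \Theta_0 = (\io \ot \Theta_0)(\de \ot \io)$. The action $\be$ is amenable if the action on $\pi(B)''$ is amenable for every covariant representation $(\pi,U)$.
\end{definition}

For instance, every action of an amenable locally compact group is amenable.

\begin{corollary}\label{nuclear}
If $B$ is nuclear and $\be$ is amenable, then $\ker \rho_S \subseteq \ker \rho$ for every faithful extension $S$ of $R$.
\end{corollary}
\begin{proof}
The von Neumann algebra $R$ is injective, so there is a conditional expectation $\Phi : S \to R$. The map $\Theta_0\,(\io \ot \Phi)\,\al : S \to R$ is the identity on $R$. It is equivariant, because each of its three factors is equivariant when $M \ot S$ and $M \ot R$ carry the action $\de \ot \io$. So proposition \ref{expect} applies.
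\end{proof}

\section{The localization condition and its consequences}

For some quantum groups the conclusion of corollary \ref{nuclear} holds without any hypothesis on $B$ or $\be$. The reason is that it always holds after tensoring with a subcorepresentation of $W$.

Let $\rho_1$ be a representation of $D$ with covariant pair $(\pi_1,X)$. Because $X_{23} W_{12} X_{23}^* = W_{12} X_{13}$, the unitary $X$ transforms $\Ind \pi_1$ into the representation with covariant pair $(1 \ot \pi_1, W_{12} X_{13})$. For a non-zero projection $z \in \Mh'$, the projection $z \ot 1$ commutes with this representation. We denote the corresponding subrepresentation by $z \boxtimes \rho_1$.

\begin{lemma}\label{tensor}
Let $S$ be a faithful extension of $R$ and let $z \in \Mh'$ be a non-zero projection. Then $\|(z \boxtimes \rho)(d)\| \leq \|(z \boxtimes \rho_S)(d)\|$ for all $d \in D$.
\end{lemma}
\begin{proof}
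We may assume that $d = \sum_k \om_k \cdot b_k \in D_0$. Put $y = \sum_k ((\om_k \ot \io)(W) \ot 1)\,\al(\pi(b_k))$, an element of $M \ltimes R$. For a faithful normal state $\eta$ on $S$, formula (\ref{Ueta}) gives
$$e_\eta := U_\eta^*(z \ot 1 \ot 1)U_\eta = (\Jt_\eta \ot C)\, f\, (\Jt_\eta \ot C), \qquad \text{where } f = c^*(\Jh z \Jh \ot 1 \ot 1)\,c .$$
By the discussion above, $e_\eta$ commutes with $(M \ltimes S) \ot 1$, and $\|(z \boxtimes \rho_S)(d)\| = \|(y \ot 1)\,e_\eta\|$. The case $S = R$ shows that $f \in (M \ltimes R) \ot B(\ell^2)$.

Let $s_S \ot 1$ be the central support of $f$ in $(M \ltimes S) \ot B(\ell^2)$. A modular conjugation commutes with central projections, so this is also the central support of $e_\eta$ in the commutant of $(M \ltimes S) \ot 1$. Hence $\|(z \boxtimes \rho_S)(d)\| = \|y\, s_S\|$. In the same way, $\|(z \boxtimes \rho)(d)\| = \|y\, s_R\|$.

The central support of $f$ is the supremum of its unitary conjugates, so it grows with the algebra. Thus $s_R \leq s_S$, and the lemma follows.
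\end{proof}

\begin{definition}
We say that $(M,\de)$ satisfies the localization condition if there are non-zero projections $z_n \in \Mh'$ such that $\|\bigl((\om \ot \io)(W) - \om(1)1\bigr) z_n\| \to 0$ for all $\om \in M_*$.
\end{definition}

Compact quantum groups satisfy this condition, since $W$ then contains the trivial corepresentation. So does the group von Neumann algebra of any locally compact group $G$, whose actions are the coactions of $G$. In that case $\Mh' = L^\infty(G)$, and $(\om \ot \io)(W)$ is a continuous function with value $\om(1)$ at the unit. One takes for $z_n$ the indicator functions of a decreasing neighborhood basis of the unit.

\begin{proposition}\label{local}
If $(M,\de)$ satisfies the localization condition, then $\ker \rho_S \subseteq \ker \rho$ for every faithful extension $S$ of $R$.
\end{proposition}
\begin{proof}
Put $Y_n = (W - 1)(1 \ot z_n)$, so that $Y_n Y_n^* = (2 - W - W^*)(1 \ot z_n)$. For $\xi,\zeta \in H$ and any unitary corepresentation $X$,
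$$\|(\om_{\xi,\zeta} \ot \io \ot \io)\bigl((Y_n)_{12} X_{13}\bigr)\|^2 \ \leq \ \|\xi\|^2\, \|(\om_{\zeta,\zeta} \ot \io)(Y_n Y_n^*)\| \ \to \ 0 .$$
Every element of $M_*$ is of the form $\om_{\xi,\zeta}$. So for every representation $\rho_1$ of $D$ and every $d \in D_0$, the difference $(z_n \boxtimes \rho_1)(d) - z_n \ot \rho_1(d)$ tends to $0$ in norm. In particular $\|(z_n \boxtimes \rho_1)(d)\| \to \|\rho_1(d)\|$. Lemma \ref{tensor} now gives $\|\rho(d)\| \leq \|\rho_S(d)\|$ for $d \in D_0$, and hence for all $d \in D$.
\end{proof}

\section{Primitive ideals and orbits}

Let $\cA$ be an abelian von Neumann subalgebra of $\pi(B)'$. It gives a disintegration
$$K = \int_X^\oplus K_x \, d\mu(x), \qquad \pi = \int_X^\oplus \pi_x \, d\mu(x)$$
over a standard probability space, with diagonal algebra $\cA$. Almost all $\pi_x$ are irreducible if $\cA$ is maximal abelian in $\pi(B)'$. Almost all are factor representations if $\cA$ is the center of $R$ (see chapter 8 of \cite{Dix}).

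Define
$$S = \bigl(\al(R) \cup 1 \ot \cA\bigr)'' \subseteq M \ot B(K) .$$
The map $\de \ot \io$ restricts to an action on $S$, and $j = \al$ turns $S$ into a faithful extension of $R$. The elements of $1 \ot \cA$ are fixed. They are central because $\al(R) \subseteq M \ot R$.

\begin{theorem}\label{main1}
There is a disintegration $\rho_S \cong \int_X^\oplus \rho_x \, d\mu(x)$, with diagonal algebra $1 \ot \cA$, such that for almost every $x \in X$ the following hold.
\begin{enumerate}
\item The representation $\rho_x$ is concentrated on the orbit of $\pi_x$.
\item We have $\ker \rho \subseteq \ker \rho_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\eta$ be a faithful normal state on $S$. The $S$-modules $H_\eta \ot \ell^2$ and $H \ot K \ot \ell^2$ are unitarily equivalent, and we realize $\rho_S$ on the second one. Its restriction to $B$ is then $\pi^\be \ot 1$.

By result \ref{split}(1), $\rho_S$ commutes with $1 \ot \cA \ot 1$. So it decomposes into representations $\rho_x$ on $H \ot K_x \ot \ell^2$. We also have $\pi^\be = \int^\oplus \pi_x^\be \, d\mu(x)$. Since $B$ is separable, the restriction of $\rho_x$ to $B$ equals $\pi_x^\be \ot 1$ for almost every $x$. This proves (1).

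By proposition \ref{central}, $\rho_S$ vanishes on $\ker \rho$. This ideal is separable, so almost every $\rho_x$ vanishes on it too.
\end{proof}

\begin{corollary}
For every continuous action, each maximal ideal of $D$ is the kernel of a representation that is concentrated on the orbit of an irreducible representation of $B$. If $\rho(D)$ is the algebra of compact operators on $K$, then $\rho$ itself is concentrated on such an orbit.
\end{corollary}
\begin{proof}
Take $\cA$ maximal abelian. If $\ker \rho$ is maximal, theorem \ref{main1} forces $\ker \rho_x = \ker \rho$ for almost every $x$. If moreover $\rho(D)$ is the algebra of compact operators, then such a $\rho_x$ is a multiple of $\rho$.
\end{proof}

We can now prove the Effros--Hahn theorem.

\begin{theorem}\label{main2}
Let a second countable locally compact quantum group $(M,\de)$ act continuously on a separable \cst-algebra $B$. Assume one of the following conditions.
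\begin{enumerate}
\item The algebra $B$ is nuclear and the action is amenable.
\item The quantum group satisfies the localization condition, for instance because it is the dual of a locally compact group.
\end{enumerate}
Then every primitive ideal of the full crossed product $D$ is the kernel of a representation that is concentrated on the orbit of an irreducible representation of $B$.

More precisely, if $\rho$ is irreducible, then for any choice of $\cA$ we have $\ker \rho_x = \ker \rho$ for almost every $x$.
\end{theorem}
\begin{proof}
The first statement follows from the second by taking $\cA$ maximal abelian. So let $\rho$ be irreducible.

Let $Y \subseteq X$ have positive measure, and let $p \in 1 \ot \cA$ be the corresponding projection. By result \ref{split}(2), the kernel of the map $R \to Sp$ is $Rq$ for a fixed central projection $q \neq 1$. This projection commutes with $\pi(B)$, and $1 \ot q$ commutes with $U$. Hence $q = 0$ by irreducibility, so $Sp$ is a faithful extension of $R$. By result \ref{split}(1), together with corollary \ref{nuclear} or proposition \ref{local},
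\begin{equation}\label{piece}
\ker \int_Y^\oplus \rho_x \, d\mu(x) \ = \ \ker \rho_{Sp} \ \subseteq \ \ker \rho .
\end{equation}

The primitive ideal space of $D$ is second countable. So there is a sequence of ideals $I_k$ such that every ideal of $D$ is generated by the $I_k$ that it contains. Suppose that $I_k \not\subseteq \ker\rho$. The set $Y_k = \{x \mid \rho_x(I_k) = 0\}$ is measurable because $I_k$ is separable, and it is a null set by (\ref{piece}).

For $x$ outside the union of these null sets, every $I_k$ contained in $\ker \rho_x$ is contained in $\ker\rho$. Thus $\ker \rho_x \subseteq \ker \rho$. The opposite inclusion holds almost everywhere by theorem \ref{main1}.
\end{proof}

Without nuclearity, the same method gives a result about orbits of factor representations.

\begin{corollary}
If $\be$ is amenable, then every proper ideal of $D$ is an intersection of kernels of representations that are concentrated on orbits of factor representations of $B$.
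\end{corollary}
\begin{proof}
Write the ideal as $\ker\rho$ and let $\cA$ be the center of $R$. Then $S \subseteq M \ot R$, so $\Theta_0$ restricts to an equivariant conditional expectation from $S$ onto $R$. Proposition \ref{expect} gives $\ker \rho_S \subseteq \ker \rho$. Hence $\ker\rho$ is the intersection of the ideals $\ker \rho_x$ over a conull set on which $\pi_x$ is a factor representation and theorem \ref{main1} holds.
\end{proof}

Finally we apply these results to free actions. Call $\be$ \emph{free} if $\si^\be(B)'' = M \ot B(L)$ for every irreducible representation $\si$ of $B$ on a space $L$. By the proof of proposition \ref{classical}, this holds for a group that acts freely on the primitive ideal space of $B$. Call $\be$ \emph{minimal} if every covariant representation is faithful on $B$.

Recall from \cite{Va2} that $(M,\de)$ is strongly regular if the full crossed product of $A$ by the action $\de$ is the algebra of compact operators on $H$. Every covariant representation of $A$ is then a multiple of $(\io,W)$. Kac algebras, compact quantum groups and discrete quantum groups are examples.

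\begin{corollary}
Suppose that $(M,\de)$ is strongly regular and that $\be$ is free.
\begin{enumerate}
\item We have $\ker \rho \subseteq \ker \Ind \pi$ for every $\rho$. If $\be$ is minimal, the reduced crossed product is simple.
\item If $\be$ is amenable, then $\ker\rho = \ker \Ind \pi$ for every $\rho$. So an ideal $\ker\rho$ of $D$ is determined by the ideal $\ker\pi$ of $B$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $F$ be a von Neumann algebra. Consider a normal representation of $M \ot F$ together with a unitary corepresentation that implements $\de \ot \io$. By strong regularity, we may assume that $x \ot 1$ acts as $x \ot 1$ for $x \in M$ and that the corepresentation is $W_{12}$. The image of $1 \ot F$ commutes with $M \ot 1$ and $\Mh \ot 1$, which generate $B(H) \ot 1$. So the representation is $\io \ot \tau$ for a normal representation $\tau$ of $F$.

Take $\cA$ maximal abelian. By freeness, the observation applies to almost every $\rho_x$ with $F = B(K_x)$. It shows that $\rho_x$ is a multiple of $\Ind \pi_x$. Theorem \ref{main1} then gives $\ker \rho \subseteq \ker \Ind \pi$. In the minimal case $\pi$ is faithful, so every proper ideal of $D$ lies in the kernel of the map onto the reduced crossed product. This proves (1).

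For (2), apply the observation with $F = R$. It shows that $\rho_{M \ot R} \cong \Ind(\tau\pi)$ for a faithful $\tau$, so its kernel is $\ker \Ind\pi$. By proposition \ref{expect} this kernel is contained in $\ker \rho$.
\end{proof}

\begin{remark}\label{open}\rm
An amenable quantum group can have non-amenable actions (see \cite{DD2}). We have not been able to prove theorem \ref{main2} under the sole assumption that $(M,\de)$ is amenable. By its proof, it would be enough to show that $\ker \rho_S \subseteq \ker \rho$ for every faithful extension $S$. We also do not claim that the representations $\rho_x$ in theorem \ref{main2} are irreducible.
\end{remark}

\end{document}
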